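\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{Off-Center Balloons and Nearly Linear Tree Drawings\\ with Perfect Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to attach disks to evenly spaced rays around the origin when each disk center has to keep a prescribed distance from its ray and one ray has to stay free. We introduce a sliding strategy that fits disks of radii $r_j$, together with the origin, into a disk of radius $(\sum_j r_j^{8/9})^{9/8}$. For at most four rays we obtain the radius $\sum_j r_j$.

As a consequence, every unordered tree with $n$ nodes has a crossing-free straight-line drawing with perfect angular resolution and no edge shorter than $1$ inside a disk of radius $n^{9/8}$. The previous bound, due to Halupczok and Schulz, was $n^{3.0367}$, and no exponent below $1$ is possible. For trees of maximum degree four every radius larger than $(n-1)/2$ suffices, which is optimal.
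\end{abstract}

\section{Introduction}

A straight-line drawing of a tree has \emph{perfect angular resolution} if consecutive edges around every node $v$ enclose the angle $2\pi/\deg(v)$. We ask how small such a drawing can be if it has no crossings and no edge shorter than $1$. The tree is unordered, so the cyclic order at each node is ours to choose. We measure a drawing by the radius of its smallest covering disk. A path has to be drawn straight, so some trees with $n$ nodes need radius $(n-1)/2$.

The known constructions enclose each subtree in a disk that is \emph{centered at its root}. For a path this already wastes a factor of two, and a constant factor is lost again on every level of the recursion. We give up the centering. The edge to the parent then enters the disk of a subtree along an arbitrary chord, which leads to the following problem.

There are $d\ge2$ rays $s_0,\dots,s_{d-1}$ from the origin, called \emph{spokes}, where $s_i$ has direction $2\pi i/d$. There are $k=d-1$ disks $B_1,\dots,B_k$, called \emph{balloons}. The balloon $B_j$ has a radius $r_j>0$ and an \emph{offset} $h_j\in[0,r_j]$. To place $B_j$ on a spoke with unit vector $u$, we choose a unit normal $w$ of the spoke and a number $t\ge0$, and put the center at $tu+h_jw$. The origin must not be an interior point of $B_j$. We say that $B_j$ \emph{leans} to the side of $w$. Its \emph{string} is the shortest segment of the spoke that joins the origin to $B_j$.

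A balloon \emph{avoids} a set if its interior is disjoint from that set. A \emph{layout} places the balloons on distinct spokes so that each balloon avoids the other balloons, their strings, and the one remaining \emph{free spoke}. The \emph{size} of a layout is the radius of the smallest disk that contains the origin and all balloons. The center of this disk is arbitrary.

\paragraph{Results.}
For all radii and offsets there is a layout of size at most $(\sum_j r_j^{8/9})^{9/8}$ (Theorem~\ref{thm:general}). For $d\le4$ there is one of size at most $\sum_j r_j$ (Theorem~\ref{thm:four}). A direct recursion turns these layouts into tree drawings (Theorem~\ref{thm:main}). Every tree can be drawn with radius $n^{9/8}$, even if each node has to keep distance $1$ from all other nodes and all non-incident edges. Trees of maximum degree four can be drawn with any radius larger than $(n-1)/2$, which matches the lower bound. We do not obtain a linear bound for all trees; the gap between the exponents $1$ and $9/8$ remains open.

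\paragraph{Related work.}
Duncan et al.~\cite{DEGKN} gave the first polynomial bound, a radius of $2n^4$, and showed that ordered trees may need exponential size. Halupczok and Schulz~\cite{HS} isolated the balloon problem in the case where all offsets are zero and the covering disk is centered at the origin. They proved the tight bound $2\sum_j r_j$ for it and derived the radius $n^{3.0367}$ for trees. We know of no later improvement. Both papers use a heavy path decomposition, which we do not need.

From~\cite{HS} we take the terminology and the idea of placing small balloons first while reserving well-spread spokes for the large ones. Mirroring parts of a drawing and inscribing disks in wedges already appear in~\cite{DEGKN}. That touching disks can be covered by a disk whose radius is the sum of their radii is the simplest case of the circle covering theorem of Goodman and Goodman~\cite{GG}. Covella, Frati and Patrignani~\cite{CFP} draw trees of maximum degree four orthogonally with linear width and sublinear height. Orthogonal drawings, however, do not have perfect angles at nodes of degree three.

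\paragraph{Conventions.}
The balloons are numbered so that $r_1\ge r_2\ge\dots\ge r_k$. We call the angle $\psi=2\pi/d$ a \emph{step}. Disks are closed and may degenerate to a point. To \emph{slide} a balloon means to increase $t$ while keeping its spoke and side. A \emph{sector} is an angular region bounded by two spokes; if the two coincide it has angle $2\pi$.

\section{The sliding strategy}\label{sec:slide}

The strategy has two phases. First we assign spokes, going from the largest balloon to the smallest. Then we fix the positions in the opposite order.

Consider a balloon with radius $r$ and offset $h$ whose center has distance $D\ge r$ from the origin. Put $\beta=\arcsin(r/D)$ and $\delta=\arcsin(h/D)$, so that $0\le\delta\le\beta\le\pi/2$. The balloon is inscribed in a wedge with apex at the origin, which we call \emph{its wedge}. The wedge extends by $\beta+\delta$ from the spoke on the side to which the balloon leans, and by $\beta-\delta$ on the other side. The derivatives of these two angles with respect to $D$ are $-(\tan\beta\pm\tan\delta)/D\le0$. Hence \emph{sliding a balloon only shrinks its wedge}.

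Once spoke and side are chosen, $\beta$ determines the position. We call $\beta$ the \emph{half-angle} of the position. The distance from the origin to the balloon is then
\[
\Bigl(\frac1{\sin\beta}-1\Bigr)\,r .
\]

\begin{lem}\label{lem:wedge}
Let a sector and a balloon be given.
\begin{enumerate}
\item[(1)] Suppose that the spoke of the balloon splits the sector into angles $x$ and $y$, and that the balloon leans towards the part with angle $y$. With half-angle $\min\{x,y/2,\pi/2\}$ its wedge lies in the sector.
\item[(2)] Suppose that the sector has $m\ge2$ steps and $(m-1)\psi\le\pi$. Then the balloon can be placed with half-angle $(m-1)\psi/2$ on a spoke strictly inside the sector so that its wedge lies in the sector.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\beta-\delta\le\beta$ and $\beta+\delta\le2\beta$. For (2) let the balloon lean clockwise, and measure angles counterclockwise from the first boundary of the sector. Changing the spoke rotates the wedge by a multiple of $\psi$. So we can make the wedge start at an angle in $[0,\psi)$. It has opening angle $(m-1)\psi$ and therefore ends before $m\psi$. The spoke comes $\beta+\delta\in(0,2\beta]$ after the start of the wedge, so it is strictly inside the sector.
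\end{proof}

The next lemma is our only way of accounting for the radius of a balloon.

\begin{lem}\label{lem:insert}
Let $F$ be a disk of radius $\rho$ that contains the origin, and let $B$ be a placed balloon of radius $r$ that meets $F$. We can slide $B$ so that it avoids $F$ and some disk of radius $\rho+r$ contains $F\cup B$.
\end{lem}
\begin{proof}
Slide $B$ to the last position in which it meets $F$. Now the two disks touch from the outside, and the union of their collinear diameters is a diameter of the required disk.
\end{proof}

We refer to this operation as \emph{inserting} $B$ into $F$, and we replace $F$ by the larger disk afterwards.

\subsection{Choosing the spokes}

From now on $d\ge5$ in this section; fewer spokes are treated in Section~\ref{sec:four}. The free spoke is $s_0$. We give every balloon $B_j$ a spoke, a side, and a half-angle $\beta_j$. This is its \emph{base position}. The choice will satisfy the following condition.
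\begin{quote}
$(\ast)$\quad The interior of the wedge of $B_j$ meets neither $s_0$ nor the spokes of $B_1,\dots,B_{j-1}$.
\end{quote}
Balloons in base position may still overlap. We write $g_j=1/\sin\beta_j-1$.

\paragraph{Five to seven spokes.}
All balloons lean counterclockwise. We put $B_j$ on $s_{j+1}$ for $j\le d-2$, and $B_{d-1}$ on $s_1$. By Lemma~\ref{lem:wedge}(1), condition $(\ast)$ holds with
\[
\beta_1=\pi/2,\qquad \beta_j=\psi\quad(2\le j\le d-3),\qquad \beta_{d-2}=\beta_{d-1}=\psi/2 .
\]
Thus $g_1=0$, and we have the following upper bounds.
\begin{equation}\label{eq:small}
\begin{array}{c|ccccc}
 & g_2&g_3&g_4&g_5&g_6\\\hline
d=5&0.06&0.71&0.71&&\\
d=6&0.16&0.16&1&1&\\
d=7&0.28&0.28&0.28&1.31&1.31
\end{array}
\end{equation}

\paragraph{Eight or more spokes.}
Write $d=m_1+m_2+m_3$ with $m_1\ge m_2\ge m_3\ge m_1-1$. Then $m_2\ge3$, $m_3\ge2$, and
\begin{equation}\label{eq:m}
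d\le 3m_c+c-1\qquad(c=1,2,3).
\end{equation}
We put $B_1$ on $s_{m_1}$ and $B_2$ on $s_{m_1+m_3}$, both leaning counterclockwise. Lemma~\ref{lem:wedge}(1) allows $\beta_1=\pi/2$ and $\beta_2=m_2\psi/2$.

These two spokes and $s_0$ cut the plane into three \emph{main sectors}. We number them so that main sector $c$ has $m_c$ steps. The other balloons are dealt to them in turn: for $j=3i+c-1$ with $i\ge1$, the balloon $B_j$ is the $i$-th balloon of main sector $c$. Since $j\le d-1$, inequality~\eqref{eq:m} gives $i<m_c$. The spokes of the first $i-1$ balloons cut the main sector into $i$ parts. A largest part has $m\ge m_c/i>1$ steps. We place $B_j$ in this part by Lemma~\ref{lem:wedge}(2), so that $(\ast)$ holds with
\begin{equation}\label{eq:beta}
\beta_j=(m-1)\pi/d .
\end{equation}

\begin{lem}\label{lem:g}
For $d\ge8$ we have $g_1=0$ and the following bounds.
\begin{enumerate}
\item[(1)] $g_2\le0.24$, $g_3\le0.56$, $g_4\le0.71$, and $g_5\le1.62$.
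\item[(2)] $g_j\le 2j/3-1$ for all $j\ge2$.
\item[(3)] If $d\le12$, then $g_j\le2.87$ for all $j$. If $d\ge13$, then $g_6\le1.93$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j=3,4,5$ the part is a whole main sector. From~\eqref{eq:m} we get
\[
\beta_2\ge\frac{m_2\pi}{3m_2+1}\ge\frac{3\pi}{10},\qquad
\beta_3\ge\frac{(m_1-1)\pi}{3m_1}\ge\frac{2\pi}{9},
\]
\[
\beta_4\ge\frac{(m_2-1)\pi}{3m_2+1}\ge\frac{\pi}{5},\qquad
\beta_5\ge\frac{(m_3-1)\pi}{3m_3+2}\ge\frac{\pi}{8}.
\]
This proves (1), and (2) for $j=2$. For $j=3i+c-1\ge3$ we have $d\le3im+c-1\le jm$. Hence $\beta_j\ge(m-1)\pi/(jm)\ge\pi/(2j)$. As $\sin x\ge3x/\pi$ on $[0,\pi/6]$, claim (2) follows.

If $d\le12$, then every half-angle is at least $\pi/d\ge\pi/12$. If $d\ge13$, then $m_1\ge5$, so the part chosen for $B_6$ has $m\ge3$ steps. Together with $d\le6m$ and~\eqref{eq:beta} this gives $\beta_6\ge\pi/9$, and (3) follows.
\end{proof}

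\subsection{Placing the balloons}

Let $G\ge G'$ be the two largest of the numbers $g_1r_1,\dots,g_kr_k$. These numbers are the distances from the origin to the balloons in base position. Take a point at distance $G$ on the balloon that realizes $G$, and the point at distance $G'$ on the opposite side of the origin. Let $H$ be the disk that has these two points as ends of a diameter. Its radius is $\rho=(G+G')/2$, and it contains the disk of radius $G'$ around the origin. Hence $H$ contains the origin and meets every balloon in base position.

For $d\le7$ we start with $F=H$ and insert $B_k,B_{k-1},\dots,B_1$. We put $\mu=0$ in this case.

For $d\ge8$ let $M_c$ be the sum of the radii of the balloons dealt to main sector $c$, and put $\mu=\min\{M_1,M_2,M_3\}$. We proceed as follows.
\begin{enumerate}
\item For each $c$ start with $F_c=H$ and insert the balloons of main sector $c$ into $F_c$ by decreasing index. The resulting disk has radius $\rho+M_c$.
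\item Cover $F_1\cup F_2\cup F_3$ by a disk $F$ of radius $\rho+M_1+M_2+M_3-\mu$.
\item Insert $B_2$ and then $B_1$ into $F$.
\end{enumerate}

\begin{lem}\label{lem:layout}
The construction can be carried out, and it yields a layout of size at most
\[
\Lambda=\sum_j r_j+\frac{G+G'}2-\mu .
\]
\end{lem}
\begin{proof}
Every disk into which we insert contains $H$, so Lemma~\ref{lem:insert} applies. For step~2 rename the main sectors so that $M_1\ge M_2\ge M_3$. Let $o$ be the center of $H$ and $z_c$ the center of $F_c$. Since $H\subseteq F_c$, we have $|z_c-o|\le M_c$. The point $z=o+(1-M_2/M_1)(z_1-o)$ satisfies
\[
|z-z_1|\le M_2,\qquad |z-z_c|\le M_1-M_2+M_c\quad(c=2,3).
\]
So the disk of radius $\rho+M_1+M_2$ around $z$ contains all three disks. The final disk therefore has radius $\Lambda$ in both cases.

It remains to see that we obtain a layout. Sliding shrinks wedges, so $(\ast)$ stays true. Thus every balloon avoids the free spoke and the strings of all balloons with smaller index. Now let $i<j$. If the two balloons were dealt to different main sectors, then the interior of $B_i$ lies in the interior of one sector, while $B_j$ and its string lie in another. In all other cases $B_i$ is inserted into a disk that contains $B_j$ and the origin, and hence also the string of $B_j$. Either way $B_i$ avoids $B_j$ and its string.
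\end{proof}

\subsection{Quality of the sliding strategy}

We first reduce the analysis to balloons of equal size. Let $a_\ell$ be the mean of the two largest numbers among $g_1,\dots,g_\ell$, with $a_1=0$. Let $b_\ell=\lfloor(\ell-2)/3\rfloor$ if $d\ge8$ and $\ell\ge2$, and let $b_\ell=0$ otherwise.

\begin{lem}\label{lem:equal}
If $a_\ell-b_\ell\le\ell^{9/8}-\ell$ for all $\ell\le k$, then $\Lambda\le(\sum_j r_j^{8/9})^{9/8}$.
\end{lem}
\begin{proof}
Keep the numbers $g_j$ and the distribution among the main sectors fixed, and regard $\Lambda$ as a function of $r=(r_1,\dots,r_k)\ge0$. Both $G+G'$ and $-\mu$ are maxima of linear functions. So $\Lambda$ is positively homogeneous and subadditive. The function $N(r)=(\sum_j r_j^{8/9})^{9/8}$ is positively homogeneous and, by the reverse Minkowski inequality, superadditive.

Let $e_\ell$ be the vector of $\ell$ ones followed by zeros. Then $\Lambda(e_\ell)=\ell+a_\ell-b_\ell\le\ell^{9/8}=N(e_\ell)$. With $r_{k+1}=0$ we have $r=\sum_\ell(r_\ell-r_{\ell+1})e_\ell$, and all coefficients are non-negative. Therefore
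\[
\Lambda(r)\le\sum_\ell(r_\ell-r_{\ell+1})\Lambda(e_\ell)\le\sum_\ell(r_\ell-r_{\ell+1})N(e_\ell)\le N(r).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:general}
For every $d\ge2$ and all radii and offsets there is a layout of size at most $(\sum_j r_j^{8/9})^{9/8}$.
\end{thm}
\begin{proof}
For $d\le4$ this follows from Theorem~\ref{thm:four} below, because $\sum_j r_j\le(\sum_j r_j^{8/9})^{9/8}$. For $d\ge5$ we check the hypothesis of Lemma~\ref{lem:equal}. It is trivial for $\ell=1$. In the following table the first row is rounded down, and the other rows are upper bounds for $a_\ell-b_\ell$.
\[
\begin{array}{c|cccccccc}
\ell&2&3&4&5&6&7&8&9\\\hline
\ell^{9/8}-\ell&0.18&0.44&0.75&1.11&1.50&1.92&2.37&2.84\\\hline
d=5&0.03&0.39&0.71\\
d=6&0.08&0.16&0.58&1\\
d=7&0.14&0.28&0.28&0.80&1.31\\
d\ge8&0.12&0.40&0.64&0.17&1.31&1.87&2&2.67
\end{array}
\]
The rows for $d\le7$ come from~\eqref{eq:small}. In the last row, the entries for $\ell\le5$ come from Lemma~\ref{lem:g}(1). For $\ell=6$ we also use $g_6\le3$. For $\ell=7$ we have $b_7=1$, and Lemma~\ref{lem:g} gives $a_7\le2.87$ if $d\le12$, and $a_7\le(1.93+11/3)/2<2.87$ if $d\ge13$.

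For $\ell\ge8$, Lemma~\ref{lem:g}(2) gives $a_\ell\le(2\ell-4)/3$, which yields the last two entries. Finally let $\ell\ge10$. Then $b_\ell\ge(\ell-4)/3$, so $a_\ell-b_\ell\le\ell/3$. This is less than $\ell^{9/8}-\ell$, since $(4/3)^8<10$.
\end{proof}

\section{At most four spokes}\label{sec:four}

With few spokes nothing has to be lost. We arrange two balloons so that they touch and the disk that covers them also contains the origin. The following test tells us when this is the case.

\begin{lem}\label{lem:pair}
Let two disks with centers $c,c'$ and radii $r\ge r'$ touch from the outside. Put $P=|c|^2-r^2$ and $P'=|c'|^2-r'^2$. The disk of radius $r+r'$ that covers both contains the origin if one of the following holds.
\begin{enumerate}
\item[(1)] $rP+r'P'\le4rr'(r+r')$.
\item[(2)] $P'\ge0$ and $\langle c,c'\rangle\le rr'+2r'^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The covering disk has center $z=(rc+r'c')/(r+r')$. From $|c-c'|=r+r'$ we get
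\[
|z|^2=\frac{r|c|^2+r'|c'|^2}{r+r'}-rr'=\frac{rP+r'P'}{r+r'}+(r-r')^2 .
\]
So (1) is equivalent to $|z|\le r+r'$. Moreover $P+P'=2rr'+2\langle c,c'\rangle$. Under (2) we thus have $rP+r'P'\le r(P+P')\le4rr'(r+r')$.
\end{proof}

In the next two lemmas $B$ and $B'$ are balloons with radii $r\ge r'$, offsets $h,h'$, and centers $c,c'$.

\begin{lem}\label{lem:three}
For $d=3$, the balloons $B$ and $B'$ have a layout of size at most $r+r'$.
\end{lem}
\begin{proof}
Suppose first that the offset of one balloon is at most half its radius. Place this balloon with half-angle $\pi/2$. It contains the origin on its boundary and has $\delta\le\pi/6$, so it avoids the other two spokes. By Lemma~\ref{lem:wedge}(1) with $x=2\pi/3$ and $y=4\pi/3$, the other balloon can be placed with half-angle $\pi/2$ so that it avoids the free spoke. Inserting it into the first balloon completes the layout.

So assume that $T=(2h-r)/\sqrt3$ and $T'=(2h'-r')/\sqrt3$ are positive. Note that $T\le r/\sqrt3$ and $T'\le r'/\sqrt3$. The center $(T,r)$ is a valid position for $B$ on $s_1$: its distance from the line of $s_1$ is $(\sqrt3T+r)/2=h$, and its projection onto that line is $(\sqrt3r-T)/2\ge0$. In this position $B$ lies in the upper half-plane and avoids $s_0$ and $s_2$. In both of the following cases $s_2$ is the free spoke.

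\emph{Case 1: $T\le r'/\sqrt3$.} Put $c=(T,r)$, and place $B'$ on $s_0$ with
\[
c'=(T+w,\,h'),\qquad w=\sqrt{(r+r')^2-(r-h')^2}.
\]
The balloons touch, and $\sqrt3\,r'\le w\le2\sqrt{rr'}$. So $B'$ lies in the half-plane $x>0$ and avoids $s_1$ and $s_2$. We have $P=T^2$ and $P'\le(T+2\sqrt{rr'})^2$. Therefore
\[
rP+r'P'\le(r+r')T^2+4r'T\sqrt{rr'}+4rr'^2\le\Bigl(\tfrac23+\tfrac4{\sqrt3}\Bigr)r^2r'+4rr'^2 ,
\]
and Lemma~\ref{lem:pair}(1) applies.

\emph{Case 2: $T>r'/\sqrt3$, that is, $h>(r+r')/2$.} Place $B'$ on $s_1$, with its center at the mirror image of $(T',r')$ in the line of $s_1$. Then $B'$ avoids $s_0$ and $s_2$, and
\[
c'=(x',y')=\Bigl(-\tfrac{T'+\sqrt3r'}2,\ \tfrac{r'-\sqrt3T'}2\Bigr),\qquad
-\tfrac{2r'}{\sqrt3}\le x'<0,\quad 0\le y'\le\tfrac{r'}2 .
\]
The string of $B'$ is not longer than the tangent from the origin to $B'$, which has length $T'$. Place $B$ on $s_0$ with $c=(t,h)$, where $t=x'+\sqrt{(r+r')^2-(h-y')^2}$. Then the balloons touch. Since $h>(r+r')/2$,
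\[
\sqrt{(r+r')^2-h^2}-\sqrt{r^2-h^2}=\int_r^{r+r'}\frac{u\,du}{\sqrt{u^2-h^2}}\ge\frac{2r'}{\sqrt3}.
\]
Hence $t\ge\sqrt{r^2-h^2}$, so the origin is not interior to $B$. As the origin is the point of $s_2$ nearest to $c$, the balloon $B$ avoids $s_2$.

If $B$ does not avoid the line of $s_1$, then $(\sqrt3t+h)/2<r$. The projection of $c$ onto this line is then $(\sqrt3h-t)/2>T>T'$. So the point of the string of $B'$ nearest to $c$ is its endpoint on $B'$, which is not interior to $B$. Thus $B$ avoids this string. Finally $\langle c,c'\rangle\le hy'\le rr'/2$, and Lemma~\ref{lem:pair}(2) applies.
\end{proof}

\begin{lem}\label{lem:fourpair}
Let $d=4$. We can place $B$ on $s_0$ and $B'$ on $s_3$ so that each avoids $s_1$, $s_2$, the other balloon and its string, and so that a disk of radius $r+r'$ contains both balloons and the origin.
\end{lem}
\begin{proof}
We choose $c'=(\pm h',-r')$. Then $B'$ lies in the lower half-plane and avoids $s_0$, $s_1$ and $s_2$. In both of the following cases the balloons touch, and we use Lemma~\ref{lem:pair}(2).

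\emph{Case 1: $h\le h'$.} Put $c'=(h',-r')$ and $c=(h'+w,\,h)$, where $w=\sqrt{(r+r')^2-(r'+h)^2}$. Since $h\le h'\le r$,
\[
w^2-(r-h')^2=2r'(r-h)+2rh'-h^2-h'^2\ge0 .
\]
So $B$ lies in the half-plane $x\ge0$ and avoids the other three spokes. Moreover $\langle c,c'\rangle\le h'(h'+w)\le r'(r+2r')$.

\emph{Case 2: $h>h'$.} Put $c'=(-h',-r')$ and $c=(w-h',\,-h)$, where $w=\sqrt{(r+r')^2-(h-r')^2}$. If $h\le r'$, then
\[
w^2-(r+h')^2\ge(r+r')^2-(r'-h')^2-(r+h')^2=2(r+h')(r'-h')\ge0,
\]
and again $B$ lies in $x\ge0$. If $h>r'$, then $w\ge2\sqrt{rr'}>h'$. The string of $B'$ ends at a point $(0,-e)$ with $e\le r'<h$. Among all points of this string, of $s_1$ and of $s_2$, this endpoint is nearest to $c$. It belongs to $B'$ and is therefore not interior to $B$. So $B$ avoids all three sets. In both subcases $w\ge h'$, and hence $\langle c,c'\rangle\le hr'\le rr'$.
\end{proof}

\begin{thm}\label{thm:four}
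For $d\le4$ and all radii and offsets there is a layout of size at most $\sum_j r_j$.
\end{thm}
\begin{proof}
For $d=2$ place $B_1$ with half-angle $\pi/2$ and use Lemma~\ref{lem:wedge}(1) with $x=y=\pi$. The case $d=3$ is Lemma~\ref{lem:three}. For $d=4$ place $B_2$ and $B_3$ by Lemma~\ref{lem:fourpair}, and let $s_1$ be the free spoke. By Lemma~\ref{lem:wedge}(1) with $x=\pi/2$ and $y=3\pi/2$, we can place $B_1$ on $s_2$ with half-angle $\pi/2$ so that it avoids $s_1$. It then contains the origin on its boundary, and we insert it into the disk given by Lemma~\ref{lem:fourpair}.
\end{proof}

\section{Drawing unordered trees}\label{sec:trees}

A layout has the same form as a balloon: it lies in a disk, and a ray leaves this disk without meeting anything. We can therefore apply the layout theorems at every node. Call a drawing \emph{separated} if every node has distance at least $1$ from all other nodes and from all edges that are not incident to it. In a separated drawing no edge is shorter than $1$.

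\begin{thm}\label{thm:main}
Let $T$ be an unordered tree with $n\ge2$ nodes. There are crossing-free straight-line drawings of $T$ with perfect angular resolution as follows.
\begin{enumerate}
\item[(1)] There is a separated drawing in a disk of radius $n^{9/8}$.
\item[(2)] If $T$ has maximum degree at most four, there is a separated drawing in a disk of radius $n$.
\item[(3)] If $T$ has maximum degree at most four and $\rho>(n-1)/2$, there is a drawing with no edge shorter than $1$ in a disk of radius $\rho$. For a path no radius below $(n-1)/2$ is possible.
\end{enumerate}
\end{thm}
\begin{proof}
Root $T$ at a leaf. Let $T_v$ be the subtree rooted at $v$, and let $n_v$ be its number of nodes. We draw $T_v$ together with a ray from $v$ that stands for the edge to the parent. The ray counts as an edge incident to $v$ in all requirements on angles, crossings and separation. For the root of $T$ we also draw such a ray and discard it in the end; this is harmless, because the root then has degree one.

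\emph{The recursive step.} Suppose that for every child $u$ of $v$ we have a drawing of $T_u$ in the interior of a disk. We regard this disk as a balloon whose offset is the distance from its center to the line of the ray at $u$. Take a layout of these balloons with $v$ at the origin. Move each drawing by an isometry, with a reflection if needed, so that its disk goes to the position given by the layout and its ray runs along the spoke towards the origin. The origin is not interior to the balloon, so the ray reaches it, and we cut the ray off there. The new edge $uv$ consists of the string and a segment inside the balloon. The free spoke becomes the ray at $v$.

The angles at $v$ are perfect. The interior of each balloon meets only its own subtree and the edge from that subtree to $v$. Outside these interiors there are only pieces of distinct spokes. So the new drawing is crossing-free.

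\emph{Parts (1) and (2).} We show that $T_v$ has a separated drawing such that a disk of radius $n_v^{9/8}$ contains the unit disks around all its nodes. For a leaf this is clear. In the recursive step, the unit disk around a node of $T_u$ lies in the balloon of $u$. So this node has distance at least $1$ from $v$, from the free spoke, from the other balloons and from their strings. Its distance from the edge $uv$, if it is not $u$ itself, is at least $1$ by induction. By convexity the balloon also contains the unit neighborhoods of the edges of $T_u$, so $v$ has distance at least $1$ from these edges. Hence the new drawing is separated.

By Theorem~\ref{thm:general} the layout has size at most $(\sum_u n_u)^{9/8}=(n_v-1)^{9/8}$. Increasing the radius of the covering disk by $1$ takes in the unit disk around $v$, and $(n_v-1)^{9/8}+1\le n_v^{9/8}$. This proves (1). The same induction with radius $n_v$ and Theorem~\ref{thm:four} proves (2).

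\emph{Part (3).} We show that for every $\rho>n_v/2$ there is a drawing of $T_v$ with no edge shorter than $1$ that lies, together with the initial unit segment of its ray, in the interior of a disk of radius $\rho$. For a leaf this is clear. Otherwise choose radii $\rho_u>n_u/2$ for the children with $\sum_u\rho_u+1/2<\rho$, and apply Theorem~\ref{thm:four}. The new edges are longer than $1$, because the origin is not interior to any balloon. The initial unit segment of the free spoke lies in a disk of radius $1/2$. This disk meets the covering disk of the layout, since both contain the origin. So both lie in a disk of radius $\sum_u\rho_u+1/2<\rho$.

We apply this to the only child of the root, whose subtree has $n-1$ nodes, and put the root at the end of the unit segment. For the lower bound, all angles of a path equal $\pi$, so its two ends have distance at least $n-1$.
\end{proof}

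\section{Concluding remarks}

The drawings can be computed with $O(n\log n)$ arithmetic and trigonometric operations. At each node we sort the balloons and keep the parts of each main sector in a heap. Every insertion takes constant time, and each subtree is moved by storing one isometry at its root.

We conjecture that Theorem~\ref{thm:four} holds for every number of spokes. The degree bound enters the proof of Theorem~\ref{thm:main} only through that theorem. The conjecture would therefore show that $(n-1)/2$ is the exact worst-case radius, as an infimum, over all trees with $n$ nodes. We could not prove it for any $d\ge5$. The estimate of Lemma~\ref{lem:layout} is too weak for this purpose: for five spokes and four balloons of radius one it gives about $4.70$ instead of $4$. It charges $B_1$ and $B_2$ as if they lay on a common line with the rest of the layout. A proof of the conjecture will presumably have to exploit the angle between them, as Lemma~\ref{lem:pair} does for two balloons.

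\end{document}
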